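\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cons}[theo]{Construction}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\cat}{\mathbf}
\newcommand{\on}{\operatorname}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fun}{\on{Fun}}
\newcommand{\map}{\on{map}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mod}{\cat{Mod}}
\newcommand{\Alg}{\cat{Alg}}
\newcommand{\Sp}{\cat{Sp}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Ch}{\mathrm{Ch}}
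\newcommand{\AB}{\mathcal{AB}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HML}{\mathrm{HML}}

\title[A short multiplicative comparison of HML and THH]{A short proof of the multiplicative comparison of MacLane homology and topological Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Horel and Ramzi proved that MacLane's $Q$-construction is equivalent, as a lax symmetric monoidal functor, to the smash product $T=\ZZ\otimes-$. They deduced a lax symmetric monoidal equivalence $\HML(A,M)\simeq\THH(A,M)$. We give a short proof of both results, starting from the definition of $Q$. The comparison is the zigzag $Q\to Q*T\leftarrow T$, where $*$ is Day convolution. Its arrows are multiplicative by construction, and one elementary vanishing lemma shows that both are equivalences.
\end{abstract}

\maketitle

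\section*{Introduction}

The MacLane homology groups of a ring have been known to agree with its topological Hochschild homology groups since the 1992 paper of Pirashvili and Waldhausen \cite{PW}. Three years later, Fiedorowicz, Pirashvili, Schw\"anzl, Vogt and Waldhausen \cite{FPSVW} proposed an explanation. They conjectured that MacLane's dg-ring $Q(R)$ is equivalent to the smash product $\ZZ\otimes R$ as an $A_\infty$ ring spectrum, which makes the comparison an instance of base change. In 2020, Horel and Ramzi settled the conjecture in the following strong form.

\begin{theo*}[Horel--Ramzi \cite{HR}]
\leavevmode
\begin{enumerate}
\item The functor $Q$, defined on connective $\ZZ$-modules, has a lax symmetric monoidal structure which refines the classical Dixmier product on abelian groups. There is an equivalence $Q\simeq\ZZ\otimes-$ of lax symmetric monoidal functors to $\ZZ$-modules.
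\item There is an equivalence $\HML(A,M)\simeq\THH(A,M)$ of lax symmetric monoidal functors from pairs (ring, bimodule) to spectra.
\end{enumerate}
\end{theo*}

Their proof of (1) starts from the theorem of Johnson and McCarthy \cite{JM} that identifies $Q$ with a Goodwillie derivative. They use it to recognize $Q$ as the unit of a localized Day convolution, and then identify the localized category, with its tensor product, with $\Mod_{\ZZ\otimes\ZZ}$. For (2), they organize base change through a pullback of presentable categories and prove a theorem on cartesian fibrations between categories of lax monoidal functors.

Our aim is to give a proof that needs none of these steps. We keep from \cite{HR} the idea of treating lax monoidal functors as algebras for the Day convolution $*$. Put $T=\ZZ\otimes-$. As for any two algebras, there are algebra maps
\[Q\longrightarrow Q*T\longleftarrow T.\]
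Let $I(A)$ be the augmentation ideal of the group ring $\ZZ[A]$. The cofibers of the unit maps of $Q$ and of $T$ are both built out of the functors $I(-)^{\otimes k}$ with $k\neq1$, and convolution with an additive functor kills all of these. Since $Q$ and $T$ are additive, both arrows are equivalences. The argument never looks at the multiplication of $Q$, so it applies to every multiplicative structure at once. For (2) we follow the base change strategy of \cite{FPSVW,HR}. The required coherence comes from viewing a transformation of lax symmetric monoidal functors on $\Ab$ as a single such functor on $\{0<1\}\times\Ab$.

Several of the ideas have a history. The identification of the homology of $Q$ with the stable homology of Eilenberg--MacLane spaces goes back to \cite{EM}, and Pirashvili gave a short proof of it in \cite{PirKan}. The two properties of $Q$ that we prove in Section \ref{sec:Q} are classical, see \cite{JP,JM}. The vanishing lemma is a form, for convolution, of Pirashvili's vanishing lemma \cite{PirAdd}. Comparing two objects through their tensor product is a standard device in the theory of idempotent algebras \cite[Section 4.8.2]{HA}. In functor calculus, the analogous fact that excisive approximation is smashing for Day convolution can be found in \cite{ABHS}. Finally, Proposition \ref{prop:initial} is a variant of the universal properties in \cite{Nik,HR}. We quote none of these results in our proofs. The outside input consists of general facts about spectra and operads, which are stated below.

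Here is the plan of the paper.
\begin{itemize}
\item Section \ref{sec:HH} treats restriction of scalars and base change for Hochschild homology.
\item Section \ref{sec:Q} defines $Q$, decomposes its terms and proves that it is additive.
\item Section \ref{sec:Day} proves the vanishing lemma and applies it to the two unit maps.
\item Section \ref{sec:equivalence} proves part (1) of the theorem.
\item Section \ref{sec:comparison} checks that our structures are those of \cite{Ric,HR}.
\item Section \ref{sec:conclusion} proves part (2).
\end{itemize}

\section*{Conventions}

Categories, operads and colimits are meant in the $\infty$-categorical sense. We write $\otimes$ for the smash product and $\otimes_\ZZ$ for the tensor product of $\Mod_\ZZ$ or of $\Ab$. The category $\Mod_\ZZ^c$ of connective modules is the localization of simplicial abelian groups at the weak equivalences. The localization $\Ch_*(\ZZ)\to\Mod_\ZZ$ is lax symmetric monoidal \cite[Theorem A.7]{NS}, and it preserves tensor products of nonnegatively graded complexes of free abelian groups. Its restriction to degree $0$ is the inclusion $i:\Ab\to\Mod_\ZZ$. We write $\Fun^{lax}$ for categories of lax symmetric monoidal functors. A functor is \emph{additive} if it preserves finite direct sums, including the empty one.

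Let $L=\ZZ\otimes-:\Sp\to\Mod_\ZZ$ and let $U$ be its right adjoint. Both preserve colimits. Since $L$ is symmetric monoidal, the functor $U$, the unit $\eta$ and the counit $\mu$ are lax symmetric monoidal \cite[Corollary 7.3.2.7]{HA}. We let $T$ be the restriction of $LU$ to $\Mod_\ZZ^c$ or to $\Ab$. Thus $T(A)=\ZZ\otimes A$, with $\ZZ$ acting on the left factor. This functor is additive and lax symmetric monoidal, and on $\Ab$ the counit is a map $\mu:T\to i$.

If $\mathcal O$ is an operad and $\cat D$ is symmetric monoidal, then $\Alg_{\mathcal O}(\cat D)$ is symmetric monoidal, with tensor products formed on underlying objects \cite[Example 3.2.4.4]{HA}. This construction is functorial for lax symmetric monoidal functors and their transformations. For $\mathcal O=E_0,E_1,E_\infty$, the tensor unit is the initial algebra \cite[Proposition 3.2.1.8]{HA}. An $E_0$-algebra is just an object with a map from the unit.

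\section{Hochschild homology}\label{sec:HH}

We use the definitions of \cite[Section 1]{HR}. Let $\AB$ be the operad for pairs $(A,M)$, where $A$ is an associative algebra and $M$ is an $A$-bimodule. A pair in $\cat D$ amounts to a symmetric monoidal functor to $\cat D$ from the symmetric monoidal envelope of $\AB$, which is an ordinary category. Applying this functor to the cyclic bar construction of the universal pair gives a simplicial object $[n]\mapsto M\otimes A^{\otimes n}$ of $\cat D$. Its realization is called $\THH(A,M)$ if $\cat D=\Sp$ and $\HH_\ZZ(A,M)$ if $\cat D=\Mod_\ZZ$. Both are symmetric monoidal functors of the pair, because realization commutes with tensor products. As $L$ is symmetric monoidal and preserves colimits, there is a symmetric monoidal equivalence
\begin{equation}\label{eq:LTHH}
L\circ\THH\simeq\HH_\ZZ\circ L.
\end{equation}

\subsection{Restriction of scalars}

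For a category $K$, let $K^\amalg$ be the associated cocartesian operad. By \cite[Theorem 2.4.3.18]{HA}, there is an equivalence
\begin{equation}\label{eq:cocartesian}
\Alg_{K^\amalg\times\mathcal O}(\cat D)\simeq\Fun(K,\Alg_{\mathcal O}(\cat D)),
\end{equation}
where the product is taken in operads. It is given by restriction, so it is natural in the operads $\mathcal O$ and $\cat D$. We use it for the poset $K=[1]=\{0<1\}$. In this case $K^\amalg$ is the symmetric monoidal category $([1],\max)$.

\begin{cons}\label{cons:sharp}
Let $\alpha:F\to G$ be an arrow of $\Fun^{lax}(\Ab,\cat D)$. By \eqref{eq:cocartesian} with $\mathcal O=\Ab$, we may regard it as a lax symmetric monoidal functor $[1]\times\Ab\to\cat D$. Define $\alpha_\sharp$ to be the composite
\[\Alg_{\AB}(\Ab)\longrightarrow\Alg_{\AB}([1]\times\Ab)\xrightarrow{\ \alpha\ }\Alg_{\AB}(\cat D),\]
where the first arrow is the lax symmetric monoidal functor of ordinary categories
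\[(A,M)\mapsto\big((0,A),(1,M)\big).\]
Then $\alpha_\sharp$ is lax symmetric monoidal, and $\alpha_\sharp(A,M)=(F(A),G(M))$, where $F(A)$ acts through $F(A)\to G(A)$. The construction is functorial in the arrow $\alpha$ and commutes with lax symmetric monoidal functors out of $\cat D$. The functor $(\id_F)_\sharp$ is the one induced by $F$ on pairs.
\end{cons}

\begin{rem}\label{rem:monoidal}
The underlying functor of $\alpha_\sharp$ depends only on the lax monoidal transformation underlying $\alpha$. Indeed, $\AB$ maps to the associative operad $E_1$, so this functor only involves the restriction of $\alpha$ to the operad $[1]^\amalg\times E_1\times\Ab$. Now apply \eqref{eq:cocartesian} with $\mathcal O=E_1\times\Ab$.
\end{rem}

\subsection{Base change}

Applied to $\mu:T\to i$, the construction gives $\mu_\sharp(A,M)=(\ZZ\otimes A,M)$.

\begin{prop}\label{prop:basechange}
There is an equivalence
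\[\THH(A,M)\simeq U\,\HH_\ZZ(\mu_\sharp(A,M))\]
in $\Fun^{lax}(\Alg_{\AB}(\Ab),\Sp)$.
\end{prop}

\begin{proof}
The triangle identity $U\mu\circ\eta\simeq\id$ makes $(\eta,\id)$ a morphism from the arrow $\id:Ui\to Ui$ to the arrow $U\mu:UT\to Ui$. By Construction \ref{cons:sharp}, it induces a lax symmetric monoidal transformation $(A,M)\to U\mu_\sharp(A,M)$ of pairs in spectra. From \eqref{eq:LTHH} we get another lax symmetric monoidal transformation
\[\THH\circ U\xrightarrow{\eta}UL\circ\THH\circ U\simeq U\circ\HH_\ZZ\circ LU\xrightarrow{\mu}U\circ\HH_\ZZ.\]
Together they give
\[\THH(A,M)\to\THH(U\mu_\sharp(A,M))\to U\,\HH_\ZZ(\mu_\sharp(A,M)).\]
Since $U$ preserves colimits, this composite is the realization of a simplicial map. In degree $n$, that map is the case $X=A^{\otimes n}$ of
\[UM\otimes X\to UM\otimes ULX\to U(M\otimes_\ZZ LX).\]
The latter is an equivalence when $X$ is the sphere spectrum. Its source and target preserve colimits and shifts in $X$, so it is an equivalence for every spectrum $X$.
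\end{proof}

\section{The $Q$-construction}\label{sec:Q}

\subsection{Generalities}

Let $A$ be an abelian group and let $C_n=\{0,1\}^n$. For $f:C_n\to A$ and $1\leq j\leq n$, let $R_jf$ and $S_jf$ be the functions on $C_{n-1}$ obtained by setting the $j$-th coordinate equal to $0$ and to $1$. Call $f$ a \emph{slab} if it is zero or if it vanishes on a facet of $C_n$. The group $Q_n(A)$ is the quotient of the free abelian group $\ZZ[A^{C_n}]$ by the span of the slabs. The differential of the complex $Q(A)$ is
\[\delta[f]=\sum_{j=1}^n(-1)^j\big([R_jf+S_jf]-[R_jf]-[S_jf]\big).\]
We write $u_Q:\ZZ[A]\to Q(A)$ for the projection onto $Q_0(A)$. The augmentation $\epsilon:Q(A)\to A$ sends $[a]$ to $a$, and it induces an isomorphism $H_0Q(A)\cong A$.

Let $I(A)\subset\ZZ[A]$ be the augmentation ideal, and let $I_k(A)$ be its $k$-th tensor power as an abelian group. In particular $I_0$ is the constant functor $\ZZ$. For a finite set $J$, the group $\ZZ[A^J]$ is the $J$-fold tensor power of $\ZZ[A]=\ZZ\cdot[0]\oplus I(A)$. Expanding it gives a natural splitting
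\begin{equation}\label{eq:split}
\ZZ[A^J]\cong\bigoplus_{V\subset J}I_{|V|}(A).
\end{equation}
If $p_j:A^J\to A^J$ sets the $j$-th coordinate to zero, then the projection onto the summand $V=J$ is $\prod_{j\in J}(1-\ZZ[p_j])$.

\begin{lemm}\label{lemm:terms}
We have $Q_0\cong I_1$. For $n\geq1$, the functor $Q_n$ is a finite direct sum of functors $I_k$ with $k\geq2$.
\end{lemm}

\begin{proof}
The first claim is clear. In \eqref{eq:split}, the functions supported in a subset $J'\subset J$ span the sum of the terms with $V\subset J'$. For $n\geq1$, a slab is a function supported in a facet of $C_n$. So $Q_n$ is the sum of the terms for which $V\subset C_n$ lies in no facet. Such a $V$ has at least two elements.
\end{proof}

We extend $Q$, $\ZZ[(-)^J]$ and $I_k$ to simplicial abelian groups by applying them in each degree and taking the total complex. The complex $\ZZ[A^J]$ computes the homology of the simplicial set $A^J$, so it is invariant under weak equivalences. The same then holds for its summands $I_k$, and for $Q$ by Lemma \ref{lemm:terms}. We thus obtain functors $\Mod_\ZZ^c\to\Mod_\ZZ$ which restrict to the original ones on $\Ab$, and for which \eqref{eq:split} and Lemma \ref{lemm:terms} still hold. In these terms,
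\[\ZZ[A]\simeq\ZZ\otimes\Sigma^\infty_+\Omega^\infty A,\qquad I_1(A)\simeq\ZZ\otimes\Sigma^\infty\Omega^\infty A.\]

\begin{lemm}\label{lemm:additive}
The functor $Q$ to $\Mod_\ZZ$ is additive, both on $\Ab$ and on $\Mod_\ZZ^c$.
\end{lemm}

\begin{proof}
Let $\alpha,\beta:A\to B$ be maps of abelian groups. For $f:C_n\to A$, define $hf:C_{n+1}\to B$ by $R_1hf=\alpha f$ and $S_1hf=\beta f$. If $f$ is a slab, so is $hf$. Hence we get maps $h:Q_n(A)\to Q_{n+1}(B)$. In $\delta[hf]$, the term $j=1$ is $[\alpha f]+[\beta f]-[(\alpha+\beta)f]$, and the other terms add up to $-h\delta[f]$. Therefore
\[\delta h+h\delta=Q(\alpha)+Q(\beta)-Q(\alpha+\beta).\]
So each functor $H_nQ:\Ab\to\Ab$ respects addition of maps, and hence finite direct sums. For simplicial abelian groups, the map $Q(A)\oplus Q(B)\to Q(A\oplus B)$ is thus a quasi-isomorphism in each simplicial degree, and so also on total complexes.
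\end{proof}

\subsection{MacLane homology}

The \emph{Dixmier product} $Q_n(A)\otimes_\ZZ Q_m(B)\to Q_{n+m}(A\otimes_\ZZ B)$ sends $[f]\otimes[g]$ to the class of the function $(x,y)\mapsto f(x)\otimes g(y)$. It makes $Q:\Ab\to\Ch_*(\ZZ)$ a lax monoidal functor with unit $[1]\in Q_0(\ZZ)$, and $\epsilon$ is a monoidal transformation.

\begin{defi}\label{defi:HML}
For a ring $A$ and a bimodule $M$, we set $\HML(A,M)=\HH_\ZZ(Q(A),M)$, where $Q(A)$ has the Dixmier product and acts on $M$ through $\epsilon$.
\end{defi}

The groups $Q_n(A)$ are free, so $\HML(A,M)$ is computed by the usual Hochschild complex.

\section{Day convolution with additive functors}\label{sec:Day}

In this section and the next, $\cat C$ is either $\Ab$ or $\Mod_\ZZ^c$. We put $\cat F=\Fun(\cat C,\Mod_\ZZ)$, where the target is taken in a universe in which $\cat C$ is small. This enlargement does not affect our results: $Q$, $T$ and $i$ take small values, and small modules form a full symmetric monoidal subcategory closed under small colimits.

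Day convolution is a symmetric monoidal structure $*$ on $\cat F$ with the following properties, see \cite{Gla} and \cite[Section 2.2.6]{HA}.
\begin{enumerate}
\item The functor $F*G$ is the left Kan extension of $(A,B)\mapsto F(A)\otimes_\ZZ G(B)$ along the tensor product $\cat C\times\cat C\to\cat C$. It preserves colimits in $F$ and in $G$. The unit is $\ZZ[\map(\ZZ,-)]=\ZZ[-]$.
\item The category of $E_1$-algebras in $\cat F$ is that of lax monoidal functors, and the category of $E_\infty$-algebras is that of lax symmetric monoidal functors.
\end{enumerate}

\begin{lemm}\label{lemm:formula}
For $F\in\cat F$ and $k\geq0$, there is an equivalence
\[\ZZ[(-)^k]*F\simeq F((-)^k),\]
compatible with the endomorphisms of $(-)^k$ given by integer matrices.
\end{lemm}

\begin{proof}
Let $P=\ZZ^k$, so that $\ZZ[(-)^k]=\ZZ[\map(P,-)]$. Naturally in $P$ and in $G\in\cat F$, we have
\[\map\big(\ZZ[\map(P,-)]*F,\,G\big)\simeq\map\big(F,\,G(P\otimes_\ZZ-)\big)\simeq\map\big(F(P^\vee\otimes_\ZZ-),\,G\big).\]
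The first equivalence follows from property (1) and the Yoneda lemma in the first variable. For the second, $P\otimes_\ZZ-$ is left adjoint to $P^\vee\otimes_\ZZ-=(-)^k$, so precomposition with the latter is left adjoint to precomposition with the former. The two functors in the statement therefore corepresent the same functor of $G$.
\end{proof}

\begin{defi}
A functor $N\in\cat F$ is \emph{negligible} if $N*F\simeq0$ for every additive $F\in\cat F$.
\end{defi}

Negligible functors are closed under colimits, shifts and extensions. Here is the vanishing lemma.

\begin{lemm}\label{lemm:vanishing}
The functor $I_k$ is negligible for $k\neq1$.
\end{lemm}

\begin{proof}
Let $F$ be additive. By \eqref{eq:split} and Lemma \ref{lemm:formula}, the group $\pi_*(I_k*F)(A)$ is the image of $\prod_{j=1}^k(1-\pi_*F(p_j))$ acting on
\[\pi_*F(A^k)\cong(\pi_*F(A))^k.\]
For $k=0$, this last group is zero. For $k\geq2$, note that $1-\pi_*F(p_j)$ is the projection onto the $j$-th factor, and that projections onto two different factors compose to zero.
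\end{proof}

Let $u_T:\ZZ[-]\to T$ be the unit of the algebra $T$. By the Yoneda lemma, it is determined by the element $1\in\pi_0T(\ZZ)$. So it is the map induced by the counit $\Sigma^\infty_+\Omega^\infty A\to A$.

\begin{prop}\label{prop:units}
The maps $u_Q:\ZZ[-]\to Q$ and $u_T:\ZZ[-]\to T$ have negligible cofibers.
\end{prop}

\begin{proof}
Both maps factor through the projection $\ZZ[-]\to I_1$, whose fiber $I_0$ is negligible. So it is enough to treat $I_1\to Q$ and $I_1\to T$.

The cofiber of the first map is $Q/Q_0$. It has an exhaustive increasing filtration with layers $\Sigma^nQ_n$, $n\geq1$. These are negligible by Lemmas \ref{lemm:terms} and \ref{lemm:vanishing}.

For the second map, let $X$ be a pointed space and write $X\wedge A=\Sigma^\infty X\otimes A$. Taking reduced chains on the natural map $X\wedge\Omega^\infty A\to\Omega^\infty(X\wedge A)$ gives
\[a_X:X\wedge I_1(A)\longrightarrow I_1(X\wedge A).\]
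Let $N_X\in\cat F$ be its cofiber, as a functor of $A$. If $X=J_+$ for a finite set $J$, then $a_X$ is the map $\bigoplus_JI_1(A)\to I_1(A^J)$ induced by the coordinate inclusions. In terms of \eqref{eq:split}, it includes the summands with $|V|=1$ into those with $|V|\geq1$. So $N_{J_+}$ is negligible.

The functor $X\mapsto N_X$ preserves geometric realizations, because $\Omega^\infty$ preserves geometric realizations of connective spectra \cite[Proposition 1.4.3.9]{HA}. The sphere $S^n$ is the realization of the degreewise finite pointed simplicial set $\Delta^n/\partial\Delta^n$. Hence $N_{S^n}$ is negligible.

Finally, every spectrum $E$ is naturally the colimit of the spectra $\Sigma^{-n}\Sigma^\infty\Omega^\infty\Sigma^nE$ along its structure maps. Smashing with $\ZZ$, we get
\[T(A)\simeq\on{colim}_n\Sigma^{-n}I_1(S^n\wedge A).\]
The map from the $0$-th term to the $n$-th term is $\Sigma^{-n}a_{S^n}$, and the map from the $0$-th term to the colimit is our map $I_1\to T$. Its cofiber is therefore $\on{colim}_n\Sigma^{-n}N_{S^n}$, which is negligible.
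\end{proof}

\section{A symmetric monoidal equivalence}\label{sec:equivalence}

We can now compare $Q$ and $T$.

\begin{theo}\label{theo:zigzag}
Let $r=1$ or $r=\infty$, and give $Q\in\cat F$ any structure of $E_r$-algebra. Then the maps of $E_r$-algebras
\[Q\longrightarrow Q*T\longleftarrow T\]
induced by the units are equivalences. The same holds for $r=0$, with unit $u_Q$.
\end{theo}

\begin{proof}
For $r\geq1$, the structure makes $\pi_0Q(\ZZ)=\ZZ\cdot[1]$ a unital ring. The unit of a ring whose additive group is infinite cyclic generates that group. By the Yoneda lemma, the unit map of $Q$ is therefore homotopic to $\pm u_Q$.

The underlying maps are thus $\id_Q*u_T$ and $\pm u_Q*\id_T$. Their cofibers are $Q*\on{cofib}(u_T)$ and $\on{cofib}(u_Q)*T$. Both vanish by Proposition \ref{prop:units}, since $Q$ and $T$ are additive.
\end{proof}

Taking $\cat C=\Ab$, $r=1$ and the Dixmier product, we already obtain the conjecture of \cite{FPSVW}: for every ring $R$, there is a natural equivalence $Q(R)\simeq\ZZ\otimes R$ of $E_1$-algebras over $\ZZ$. The remaining compatibilities all follow from the next observation.

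\begin{prop}\label{prop:initial}
Let $r\in\{0,1,\infty\}$ and let $G$ be an $E_r$-algebra in $\cat F$ whose underlying functor is additive. Then the space of $E_r$-algebra maps $T\to G$ is contractible.
\end{prop}

\begin{proof}
All mapping spaces are taken in $E_r$-algebras. By Proposition \ref{prop:units}, the maps $u_T*\id_T$, $\id_T*u_T$ and $u_T*\id_G$ are equivalences. Consider
\[\theta:\map(T,G)\to\map(T*T,T*G),\qquad f\mapsto\id_T*f.\]
Following $\theta$ by restriction along $u_T*\id_T$ gives $f\mapsto(u_T*\id_G)\circ f$. So $\theta$ is an equivalence. Following $\theta$ by restriction along $\id_T*u_T$ then gives another equivalence, namely $f\mapsto\id_T*(f\circ u_T)$. This one factors through $\map(\ZZ[-],G)$, which is contractible because $\ZZ[-]$ is the initial algebra. Hence $\map(T,G)$ is a retract of a contractible space.
\end{proof}

\begin{theo}\label{theo:Q}
The functor $Q:\Mod_\ZZ^c\to\Mod_\ZZ$ has a lax symmetric monoidal structure with the following properties.
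\begin{enumerate}
\item There is an equivalence $\phi:T\to Q$ of lax symmetric monoidal functors.
\item On $\Ab$, the underlying lax monoidal structure is the Dixmier product.
\item On $\Ab$, there is a unique lax symmetric monoidal transformation $Q\to i$. It corresponds to $\mu$ under $\phi$, and its underlying monoidal transformation is $\epsilon$.
\end{enumerate}
\end{theo}

\begin{proof}
Theorem \ref{theo:zigzag}, with $\cat C=\Mod_\ZZ^c$ and $r=0$, gives an equivalence $\phi:T\to Q$ under $\ZZ[-]$. Transporting the structure of $T$ along $\phi$ gives (1).

Now let $\cat C=\Ab$. Theorem \ref{theo:zigzag} with $r=1$ gives a monoidal equivalence $\psi$ from $T$ to $Q$ with the Dixmier product. By Proposition \ref{prop:initial} with $r=0$, the natural transformations underlying $\phi$ and $\psi$ are homotopic. So $\psi\phi^{-1}$ lifts the identity of $Q$ to a monoidal equivalence between the transported structure and the Dixmier product. This is (2).

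For (3), the transformation $\mu\phi^{-1}$ is unique by Proposition \ref{prop:initial} with $r=\infty$ and $G=i$. The case $r=1$ shows that $\epsilon\psi\simeq\mu$ as monoidal transformations.
\end{proof}

We keep the name $\epsilon$ for the transformation in (3).

\begin{cons}\label{cons:HML}
Consider the lax symmetric monoidal functor
\[\HH_\ZZ\circ\epsilon_\sharp:\Alg_{\AB}(\Ab)\to\Mod_\ZZ.\]
By Remark \ref{rem:monoidal} and parts (2) and (3) of Theorem \ref{theo:Q}, its underlying functor is the one in Definition \ref{defi:HML}. This defines the lax symmetric monoidal structure on $\HML$.
\end{cons}

\section{Comparison with the work of Richter and of Horel and Ramzi}\label{sec:comparison}

This section matches our definitions with the earlier ones. It is not used in the proofs.

Horel and Ramzi define $Q$ on $\Mod_\ZZ^c$ as the unique functor that preserves sifted colimits and agrees with $Q$ on finitely generated free abelian groups. Our extension is equivalent to $T$, so it preserves colimits and is the same functor.

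By Theorem \ref{theo:zigzag} and Proposition \ref{prop:initial}, \emph{any} lax symmetric monoidal structure on $Q$, over $\Ab$ or over $\Mod_\ZZ^c$, is equivalent to that of $T$, and hence to ours, through a contractible space of equivalences. This applies to the structure constructed in \cite{HR}. It also applies to Richter's $E_\infty$-structure \cite{Ric}, regarded as a lax symmetric monoidal structure as in \cite[Section 6]{HR}.

Lastly, the lax symmetric monoidal functor $(A,M)\mapsto(Q(A),M)$ is defined in \cite[Section 4]{HR} as the source of a cartesian lift of $\epsilon$. This means a lax symmetric monoidal transformation to $(A,M)$ which is $\epsilon$ on algebras and an equivalence on bimodules. The morphism of arrows $(\epsilon,\id):\epsilon\to\id_i$ induces such a transformation $\epsilon_\sharp\to(\id_i)_\sharp$. So Construction \ref{cons:HML} gives their structure on $\HML$.

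\section{Conclusion}\label{sec:conclusion}

It remains to combine the comparison of $Q$ and $T$ with base change. We view $\HML$ as a spectrum through $U$.

\begin{theo}\label{theo:main}
The lax symmetric monoidal functors $\HML$ and $\THH$ from $\Alg_{\AB}(\Ab)$ to $\Sp$ are equivalent.
\end{theo}

\begin{proof}
By Theorem \ref{theo:Q}, the arrows $\epsilon:Q\to i$ and $\mu:T\to i$ of $\Fun^{lax}(\Ab,\Mod_\ZZ)$ are equivalent. Hence $\epsilon_\sharp\simeq\mu_\sharp$, and Proposition \ref{prop:basechange} gives lax symmetric monoidal equivalences
\[U\circ\HML=U\circ\HH_\ZZ\circ\epsilon_\sharp\simeq U\circ\HH_\ZZ\circ\mu_\sharp\simeq\THH.\qedhere\]
\end{proof}

\begin{coro}
For a commutative ring $R$, the $E_\infty$ ring spectra $\HML(R)$ and $\THH(R)$ are naturally equivalent.
\end{coro}

\begin{proof}
The pair $(R,R)$ is a commutative algebra in $\Alg_{\AB}(\Ab)$, naturally in $R$. Apply the equivalence of Theorem \ref{theo:main} to it.
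\end{proof}

\end{document}
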